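\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{cite}

\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\ba}{\mathbf a}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\bV}{\mathbf V}
\newcommand{\bD}{\mathbf D}
\newcommand{\bS}{\mathbf S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill\fbox{}\medskip}

\begin{document}

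\title{A logarithmic time barrier for conservative Galerkin discretizations of the incompressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the conservation laws built into a Galerkin method keep it accurate over long times at high Reynolds number, and we prove that they do not. We consider the EMAC method with Taylor--Hood elements, and exactly divergence-free spline methods of any degree, on smoothly deformed grids of the two-dimensional torus. For a generic deformation and viscosity $\nu\le ch^2$, these methods lose a flow that is stable for the Navier--Stokes equations uniformly in $\nu$. The $L^2$ error becomes of order one after a time of order $\log(1/h)$, for all but an exponentially small fraction of the initial data within $h^m$ of the interpolant. Hence the exponential factor in Reynolds-robust error estimates is unavoidable even for stable flows, and the methods admit no coercive discrete enstrophy law. The proof is nonlinear and rests on a balance that the methods violate, that of phase volume.
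\end{abstract}

\section{Introduction}

This paper concerns the long-time accuracy of Galerkin approximations to the incompressible Navier--Stokes equations (NSE)
\begin{equation}\label{NSE}
\left\{
\begin{aligned}
\frac{\partial \bu}{\partial t}+(\bu\cdot \nabla)\bu-2\nu\Div\bD(\bu)+\nabla p&=0\\
\Div \bu&=0
\end{aligned}\right.\quad\text{in}~~\Omega=(\mathbb R/2\pi\mathbb Z)^2 .
\end{equation}
Here $\bD(\bu)$ is the symmetric part of $\nabla\bu$, and the viscosity $\nu$ is small or zero.

A guiding principle since Arakawa \cite{A66} is that a scheme meant for long runs should reproduce the conservation laws of \eqref{NSE}. The EMAC formulation \cite{CHOR17} does so for energy, momentum and angular momentum even if the discrete velocity is only weakly solenoidal. Divergence-free splines \cite{EH13} offer another route to such balances. Olshanskii and Rebholz \cite{OR23} showed that EMAC also satisfies \emph{local} balances of momentum and angular momentum. They doubt that global balances alone can secure a good numerical solution, and they leave open whether further laws, 2D enstrophy among them, have local discrete counterparts. Behind both remarks lies the question of how much accuracy conservation actually provides.

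The best available answer is an error estimate of the form
\begin{equation}\label{gron}
\|\bu_h(t)-\bu(t)\|\le Ce^{Ct}\big(\|\bu_h(0)-\bu(0)\|+h^{\alpha}\big),
\end{equation}
with constants that do not involve $\nu^{-1}$; see \cite{OR20,GJN21} for EMAC and \cite{SLLL18} for divergence-free elements. It guarantees accuracy up to a time of order $\log(1/h)$. For an unstable flow nothing better can be expected, but for a stable flow one hopes for much more. Indeed, when $\nu$ is fixed and $h$ is small enough, Heywood and Rannacher \cite{HR86} proved that stable flows are approximated uniformly in time; see also \cite{JRB95}. To our knowledge it has not been known whether a conservative method inherits the stability of a flow when the mesh does not resolve the viscous scale. The closest negative evidence we know of is the linear instability of entropy-conservative schemes for the Burgers and compressible Euler equations found in \cite{GSH22}.

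We show that the time scale $\log(1/h)$ is a true barrier. We take the lowest Fourier modes of the torus, for instance $e^{-\nu t}(\sin y_2,0)$. The NSE amplify perturbations of these flows at most linearly in time, uniformly in $\nu$. We discretize by EMAC with $P_2$--$P_1$ Taylor--Hood elements, the pair used in the experiments of \cite{OR23}, or by divergence-free splines of any degree. The mesh is the image of a uniform grid under a generic smooth map, which may be arbitrarily close to the identity. Theorem~\ref{T1} states that if $\nu\le ch^2$, then for one of the two directions of the flow \emph{the $L^2$ error reaches a size independent of $h$ within a time $C\log(1/h)$}. This happens for all but an exponentially small fraction of the data within $h^m$ of the interpolant, for any fixed $m\ge2$. It follows that the factor $e^{Ct}$ in \eqref{gron} cannot be made subexponential. It also follows that the enstrophy question of \cite{OR23} has a negative answer for every discrete enstrophy that controls the small scales (Corollary~\ref{C1}).

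The proof involves no eigenvalues and no linearized stability analysis. We regard the method as an ODE on the discrete velocity space and compute the divergence of its vector field. This divergence is the momentum flux of \cite{OR23}, summed over an orthonormal basis and tested with the velocity gradient. We show that, suitably normalized, it is positive on an $L^2$ neighborhood of the flow whose size does not depend on $h$. Phase volume cannot grow indefinitely in a bounded set, so most solutions must leave the neighborhood.

The last step is a classical use of Liouville's formula. Fourier truncations of the Euler equations preserve phase volume \cite{L52}, a property that underlies the statistical study of schemes in \cite{DF07}. Euler equations with linear constraints need not preserve it \cite{K88}, and finite element methods can be viewed as such constrained systems \cite{NC18}. What is new here is the evaluation of the volume production uniformly in $h$, and its consequence for the error.

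Our results concern unstabilized semi-discrete methods and periodic boundary conditions. They say nothing about exactly uniform grids, where the production vanishes.

Section~\ref{S2} recalls the stability of the exact flows. Section~\ref{S3} introduces the methods and their balance of phase volume. Section~\ref{S4} states and proves the main theorem. Section~\ref{S5} gives a version for unstructured meshes, with the error measured in the velocity gradient.

\section{Conservation laws and stable flows of the continuous problem}\label{S2}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ inner product and norm, and set $(\nabla\bu)_{ab}=\partial_bu_a$ and $(a_1,a_2)^\perp=(-a_2,a_1)$. Fourier coefficients are normalized by $\sum_k|\hat\bv(k)|^2=\|\bv\|^2$. Constants $c,C>0$ may change from line to line, but never depend on $h$, $\nu$, $\eps$ or time.

Let $\cH$ be the four-dimensional space of divergence-free fields whose wave vectors satisfy $|k|=1$, and let $P_\cH$ be the orthogonal projection onto it. The vorticity of $\bU\in\cH$ is a multiple of its stream function. Thus $\bU$ is a steady Euler flow and
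\begin{equation}\label{flow}
\bu(t)=e^{-\nu t}\bU
\end{equation}
solves \eqref{NSE}. Its stability follows from the energy and enstrophy balances by a well-known argument; compare \cite{M86}.

\begin{proposition}\label{P1}
Let $\bU\in\cH$ and $\nu\ge0$. Let $\bv$ solve \eqref{NSE} with bounded initial vorticity and $\delta=\|\bv(0)-\bU\|_{H^1}\le1$. Then $\|\bv(t)-\bu(t)\|\le C(1+t)\delta$ for all $t\ge0$.
\end{proposition}
\begin{proof}
A Galilean transformation removes the mean of $\bv$ at the cost of an error $C(1+t)\delta$. For zero mean we have
\[
\frac{d}{dt}\big(\|\nabla\bv\|^2-\|\bv\|^2\big)=-2\nu\big(\|\Delta\bv\|^2-\|\nabla\bv\|^2\big)\le0 .
\]
With $\bw=\bv-P_\cH\bv$, the quantity being differentiated equals $\|\nabla\bw\|^2-\|\bw\|^2\ge\|\bw\|^2$. Hence $\|\bw(t)\|\le\delta$. For $\bW\in\cH$,
\[
\frac{d}{dt}(\bv,\bW)+\nu(\bv,\bW)=\int_\Omega\bv\otimes\bv:\nabla\bW\,dy .
\]
The right side vanishes if $\bv$ is replaced by the steady flow $P_\cH\bv$, so it is at most $C\delta\|\bW\|$ in absolute value. Integration in time completes the proof.
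\end{proof}

The same proof applies to Fourier--Galerkin truncations, which retain both balances. So the barrier proved below is a property of the methods and not of the problem.

\section{Galerkin methods and the balance of phase volume}\label{S3}

The EMAC trilinear form is $b(\bu,\bw,\bv)=2(\bD(\bu)\bw,\bv)+((\Div\bu)\bw,\bv)$. Integration by parts gives
\begin{equation}\label{flux}
b(\bw,\bw,\bv)=-\int_\Omega\bw\otimes\bw:\bS(\bv)\,dy,\qquad \bS(\bv):=\bD(\bv)+\tfrac12(\Div\bv)I,
\end{equation}
which is the identity behind the local balances in \cite{OR23}. Comparing \eqref{flux} with the definition of $b$ gives $b(\bv,\bv,\bv)=0$, and therefore
\begin{equation}\label{polar}
b(\bu,\bv,\bv)+b(\bv,\bu,\bv)=-b(\bv,\bv,\bu).
\end{equation}
Given a finite-dimensional space $\bV_h\subset W^{1,\infty}(\Omega)^2$ of discretely divergence-free fields, the method determines $\bu_h(t)\in\bV_h$ from
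\begin{equation}\label{EMAC}
\Big(\frac{\partial\bu_h}{\partial t},\bv\Big)+b(\bu_h,\bu_h,\bv)+2\nu(\bD(\bu_h),\bD(\bv))=0\qquad\forall\,\bv\in\bV_h .
\end{equation}
The energy $\|\bu_h\|^2$ does not increase, and it is constant if $\nu=0$. We write $n=\dim\bV_h$.

\subsection{Two families of methods}

Let $\cD$ be the connected component of the identity in the group of smooth diffeomorphisms of $\Omega$, with the $C^\infty$ topology. Fix $\Theta\in\cD$ and put $\Psi=\Theta^{-1}$. The \emph{reference mesh} consists of $N^2$ squares of side $h=2\pi/N$, each cut by its diagonal in the direction $(1,1)$. Reference and physical coordinates are denoted by $x$ and $y$. We always take $h$ sufficiently small.

\medskip
\underline{Taylor--Hood elements (TH)}. Let $\widehat S_h$ and $\widehat X_h$ be the continuous piecewise linear and piecewise quadratic functions on the reference mesh. Let $\Psi_h$ be the piecewise linear interpolant of $\Psi$. It maps the reference mesh onto a quasi-uniform mesh of straight triangles. Put $Q_h=\widehat S_h\circ\Psi_h^{-1}$, $X_h=\widehat X_h\circ\Psi_h^{-1}$ and
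\[
\bV_h=\{\bv\in X_h^2:\ (\bv,\nabla q)=0\ \ \forall\,q\in Q_h\}.
\]
Then \eqref{EMAC} is the usual $P_2$--$P_1$ EMAC method with the pressure eliminated. We shall use the inf-sup inequality of \cite{BP79},
\begin{equation}\label{infsup}
\sup_{\bv\in X_h^2}\frac{(\bv,\nabla q)}{\|\bv\|}\ge c\|\nabla q\|\qquad\forall\,q\in Q_h .
\end{equation}
On any periodic shape-regular mesh it follows by taking $\bv=\sum_e\beta_e(t_e\cdot\nabla q)\,t_e$, where $\beta_e$ is the quadratic bubble and $t_e$ the unit tangent of the edge $e$.

\medskip
\underline{Divergence-free splines (DS)}. Fix $\ell\ge2$. Let $\widehat S_h$ be the periodic $C^{\ell-1}$ tensor product splines of degree $\ell$ on the reference squares. Put $\Psi_h=\Psi$ and
\[
\bV_h=\nabla^\perp\big(\widehat S_h\circ\Theta\big).
\]
These are the solenoidal fields of zero mean in a Piola-mapped spline space of the kind used in \cite{EH13}. On this space the EMAC, convective, skew-symmetric and rotational forms all give the same method.

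\medskip
In both cases $ch^{-2}\le n\le Ch^{-2}$, the inverse inequality $\|\nabla\bv\|\le Ch^{-1}\|\bv\|$ holds on $\bV_h$, and the mean of $\bu_h$ is constant in time. Moreover,
\begin{equation}\label{weakdiv}
|(\bv,\nabla\phi)|\le Ch\|\bv\|\,\|\phi\|_{H^2}\qquad\forall\,\bv\in\bV_h .
\end{equation}
There is also a linear map $I_h$ from smooth solenoidal fields of zero mean to $\bV_h$ with
\begin{equation}\label{approx}
\|I_h\bU-\bU\|+h\|I_h\bU-\bU\|_{W^{1,\infty}}\le Ch^2\|\bU\|_{C^3}.
\end{equation}
For (DS) one takes a spline quasi-interpolant of the stream function. For (TH) one takes the $L^2$ projection onto $\bV_h$. By \eqref{infsup} it lies within $Ch^3\|\bU\|_{C^3}$ of the nodal interpolant in $L^2$, and an inverse inequality gives \eqref{approx}.

For comparison with the main theorem, we record the estimate of \cite{OR20,GJN21} in the form we need.

\begin{proposition}\label{P2}
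For $0\le\nu\le1$ and the flow \eqref{flow}, both methods satisfy \eqref{gron} with $\alpha=1$.
\end{proposition}
\begin{proof}
Let $\bz=I_h\bu$ and $\be=\bu_h-\bz$. By \eqref{polar} and \eqref{flux},
\[
|b(\bu_h,\bu_h,\be)-b(\bz,\bz,\be)|=|b(\be,\be,\bz)|\le C\|\be\|^2 .
\]
By \eqref{weakdiv} and \eqref{approx}, the terms $(\partial_t(\bz-\bu),\be)$, $b(\bz,\bz,\be)-b(\bu,\bu,\be)$ and $(\nabla(p-\frac12|\bu|^2),\be)$ are bounded by $Ch\|\be\|$. The viscous consistency term is at most $2\nu\|\bD(\be)\|^2+Ch^2$. Hence $\frac{d}{dt}\|\be\|^2\le C(\|\be\|^2+h^2)$.
\end{proof}

\subsection{Phase volume}

In this subsection $\bV_h$ is arbitrary. We give it the $L^2$ norm and the corresponding Lebesgue measure. For an orthonormal basis $\be_1,\dots,\be_n$ of $\bV_h$ and any Lipschitz field $\bw$, define the \emph{volume production}
\begin{equation}\label{zeta}
\zeta_h(\bw):=\sum_{i=1}^nb(\be_i,\be_i,\bw)=-\int_\Omega\Big(\sum_{i=1}^n\be_i\otimes\be_i\Big):\bS(\bw)\,dy,
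\end{equation}
and put $\Lambda_h:=2\sum_i\|\bD(\be_i)\|^2$. Neither depends on the basis. The matrix in parentheses is the Reynolds stress of white noise in $\bV_h$.

\begin{proposition}\label{P3}
Let $\bu_h(0)$ be uniformly distributed in a ball of radius $\eps$ contained in $\{\bv\in\bV_h:\|\bv\|\le r\}$. With probability at least $1-e^{-n}$, the solution of \eqref{EMAC} satisfies
\begin{equation}\label{vol}
\int_0^T\zeta_h(\bu_h(t))\,dt\le n\log\frac{er}{\eps}+(1+\nu\Lambda_h)T\qquad\text{for all integers }T\ge1 .
\end{equation}
\end{proposition}
\begin{proof}
Write \eqref{EMAC} as $\bu_h'=F(\bu_h)$. By \eqref{polar}, the divergence of $F$ at a point $\bv\in\bV_h$ is
\[
-\sum_i\big(b(\bv,\be_i,\be_i)+b(\be_i,\bv,\be_i)\big)-\nu\Lambda_h=\zeta_h(\bv)-\nu\Lambda_h .
\]
By Liouville's formula, the Jacobian determinant of the time $T$ solution map is
\[
J_T=\exp\Big(\int_0^T\zeta_h(\bu_h)\,dt-\nu\Lambda_hT\Big).
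\]
This map is injective, and it sends the ball of radius $r$ into itself because the energy does not increase. The change of variables formula therefore bounds the expectation of $J_T$ by $(r/\eps)^n$. By Markov's inequality, $J_T>(r/\eps)^ne^{n+T}$ has probability at most $e^{-n-T}$. Summing over $T\ge1$ gives the result.
\end{proof}

\section{The Galerkin methods are accurate only for a logarithmic time}\label{S4}

We first describe the limit of $h^2\zeta_h$. Rescale the reference mesh so that its squares have unit size, extend it to $\mathbb R^2$, and let $Q=[0,1]^2$. The scalar space $\widehat S_h$ is spanned by the translates of one function $\varphi$, a hat function or a B-spline. For $\xi\in(\mathbb R/2\pi\mathbb Z)^2$ put
\[
q_\xi=\sum_{j\in\mathbb Z^2}e^{ij\cdot\xi}\varphi(\cdot-j),
\]
and let $|\xi|$ denote the distance from $\xi$ to $0$.

The translates of $\varphi$ are linearly independent and reproduce affine functions. Hence $\nabla q_\xi\ne0$ on $Q$ for $\xi\neq0$, and $\nabla q_\xi=i\xi+O(|\xi|^2)$ on $Q$. In particular,
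\begin{equation}\label{qxi}
c|\xi|\le\|\nabla q_\xi\|_{L^2(Q)}\le C|\xi| .
\end{equation}
Let $X(\xi)\subset L^2(Q)$ consist of the restrictions of the continuous piecewise quadratics $v$ with $v(x+j)=e^{ij\cdot\xi}v(x)$. Its nodal basis has four elements, which depend analytically on $\xi$ and are independent for every $\xi$.

For (DS) let $\chi_\xi=\nabla q_\xi$. For (TH) let $\chi_\xi$ be the componentwise orthogonal projection of $\nabla q_\xi$ onto $X(\xi)$. Define the positive semidefinite matrix
\[
G(\xi)=\operatorname{Re}\int_Q\chi_\xi\otimes\overline{\chi_\xi}\,dx .
\]
It is real analytic in $\xi$. Since $X(0)$ contains the constants, $G(\xi)=\xi\otimes\xi+O(|\xi|^3)$ in both cases. Consequently,
\begin{equation}\label{ae}
\text{for each }a\in\mathbb R^2\setminus\{0\},\qquad a\cdot G(\xi)a>0\quad\text{for almost every }\xi .
\end{equation}
For an invertible matrix $K$ and a smooth solenoidal field $\bU$ we set
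\begin{equation}\label{sigma}
\gamma(K)=\frac1{4\pi^2}\int\frac{K^TG(\xi)K}{\tr(K^TG(\xi)K)}\,d\xi,\qquad
\sigma_\Theta(\bU)=\int_\Omega\det(\nabla\Theta)\,\gamma(\nabla\Theta):\nabla\bU\,dy .
\end{equation}
The function $\gamma$ is real analytic, because the denominator is at least $\|K^{-1}\|^{-2}\tr G(\xi)$. Note that $\sigma_\Theta(-\bU)=-\sigma_\Theta(\bU)$.

\begin{theorem}\label{T1}
Consider either method {\rm(TH)} or {\rm(DS)}. Let $\bU\in\cH\setminus\{0\}$ and $\bu(t)=e^{-\nu t}\bU$.

{\rm(i)} The maps $\Theta$ with $\sigma_\Theta(\bU)\ne0$ form an open and dense subset of $\cD$, and both signs occur.

{\rm(ii)} Suppose $\sigma_\Theta(\bU)>0$. There are constants $c,C,h_0>0$, depending only on $\bU$, $\Theta$ and the method, with the following property. Let $h\le h_0$, $0\le\nu\le ch^2$ and $0<\eps\le h^2$. Let $\bu_h(0)$ be uniformly distributed in the ball of $\bV_h$ with center $I_h\bU$ and radius $\eps$. Then, with probability at least $1-e^{-n}$,
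\begin{equation}\label{main}
\frac1T\int_0^T\|\bu_h(t)-\bu(t)\|\,dt\ge c\qquad\text{whenever}\quad C\log\frac1\eps\le T\le\frac1\nu .
\end{equation}
For $\nu=0$ there is no upper restriction on $T$.
\end{theorem}

Take $\eps=h^m$ with $m\ge2$. By Theorem~\ref{T1} and Proposition~\ref{P2}, the first time at which the error reaches $c$ lies between two positive multiples of $\log(1/h)$. The perturbation of the data is not responsible for this. By Proposition~\ref{P1}, the exact solution that starts from the Leray projection of the same $\bu_h(0)$ stays within $C(1+t)h$ of $\bu(t)$.

Suppose also that \eqref{gron} held with $Ce^{Ct}$ replaced by a nondecreasing function $g(t)$, uniformly in $h$ and $\nu$. Then \eqref{main} with $\eps=h^2$ would give $g(C\log(1/h))\ge ch^{-\min\{\alpha,2\}}$. Thus $g$ must grow exponentially.

\subsection{Evaluation of the volume production}

The main step in the proof is the following.

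\begin{proposition}\label{P4}
For both methods and every $\Theta\in\cD$,
\begin{align}
|\zeta_h(\bw)|&\le Ch^{-2}\|\bw\|_{L^1}&&\text{for all }\bw\in\bV_h,\label{bound}\\
\lim_{h\to0}h^2\zeta_h(\bU)&=\sigma_\Theta(\bU)&&\text{for all smooth solenoidal }\bU .\label{limit}
\end{align}
\end{proposition}

Formula \eqref{zeta} and inverse inequalities give \eqref{bound} only with $h^{-3}$ in place of $h^{-2}$. The additional power of $h$ is what makes the error in \eqref{main} independent of $h$. It comes from a point symmetry of the reference mesh, which we can exploit once the nonlocal projection onto $\bV_h$ has been localized.

\medskip
\underline{Reference coordinates}. Let $K=(\nabla\Psi_h)^{-1}$ and $\rho=\det\nabla\Psi_h$, regarded as functions of $x$. We introduce a space $\cE_h\subset L^2(\Omega)^d$ and matrix functions $M$ and $B$ by
\begin{align*}
&\text{(TH)}\quad d=4,&&\cE_h=\widehat X_h^2\times\nabla\widehat S_h,&&B=\rho^{1/2}\begin{bmatrix}I&0\end{bmatrix},&&M=\rho\begin{bmatrix}I&K^T\\K&0\end{bmatrix},\\
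&\text{(DS)}\quad d=2,&&\cE_h=\nabla\widehat S_h,&&Bz=\rho^{1/2}(K^Tz)^\perp,&&M=B^TB .
\end{align*}
For $f\in L^2(\Omega)^d$ define $\cR f\in\cE_h$ by
\[
(M\cR f,z)=(f,z)\qquad\forall\,z\in\cE_h .
\]
The operator $\cR$ is symmetric and bounded in $L^2$ uniformly in $h$. This follows from coercivity for (DS), and from \eqref{infsup} and the standard theory of saddle point problems for (TH).

The unitary map $\bv\mapsto\rho^{1/2}\bv\circ\Psi_h$ transforms the $L^2$ projection onto $\bV_h$ into $B\cR B^T$. Therefore
\begin{equation}\label{trace}
\zeta_h(\bw)=-\tr\big(\cR\,B^T(\bS(\bw)\circ\Psi_h)B\big),
\end{equation}
where matrix functions act by multiplication.

Given a point $x_0$, let $M_0$, $B_0$ and $\cR_0$ be obtained by replacing $\nabla\Psi_h$ with the constant matrix $\nabla\Psi(x_0)$, and put $K_0=\nabla\Psi(x_0)^{-1}$. These objects describe the same method on an affine image of the reference torus. In particular $\cR_0$ is bounded uniformly in $h$ and $x_0$.

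\begin{lemma}\label{L1}
Let $A$ be a bounded $d\times d$ matrix function supported within distance $C_0h$ of $x_0$. Then, with $C$ depending on $C_0$ but not on $x_0$,
\[
|\tr(\cR A)|\le C\|A\|_{L^\infty},\qquad|\tr((\cR-\cR_0)A)|\le Ch\|A\|_{L^\infty}.
\]
\end{lemma}
\begin{proof}
The space $\cE_h$ lies in a space of discontinuous piecewise polynomials of fixed degree. We compute the traces in an orthonormal basis $\{f_i\}$ of that space in which each $f_i$ is supported in one square. Only a bounded number of the $Af_i$ are nonzero, which gives the first estimate. For the second it suffices to prove
\begin{equation}\label{freeze}
|((\cR-\cR_0)f,f')|\le Ch\|f\|\,\|f'\|
\end{equation}
when $f$ and $f'$ are each supported in one square within distance $Ch$ of $x_0$.

Let $M_1=M-M_0$ and $\omega(x)=h+\operatorname{dist}(x,x_0)$, so that $|M_1|\le C\omega\le C$. From $\cR-\cR_0=-\cR M_1\cR_0=-\cR_0M_1\cR$ we obtain
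\[
\cR-\cR_0=-\cR_0M_1\cR_0+\cR_0M_1\cR M_1\cR_0 .
\]
The left side of \eqref{freeze} is thus at most $C\|\omega^{1/2}\cR_0f\|\,\|\omega^{1/2}\cR_0f'\|$. It remains to prove the constant coefficient estimate
\begin{equation}\label{decay}
\|\omega^{1/2}\cR_0f\|^2\le Ch\|f\|^2 .
\end{equation}

Rescale the squares to unit size and index them by $j\in(\mathbb Z/N\mathbb Z)^2$, with $|j_1|,|j_2|\le N/2$ and $f$ supported in the square $j=0$. A function becomes a sequence $(z_j)$ in $L^2(Q)^d$. Its discrete Fourier transform is $\tilde z(\xi)=\sum_jz_je^{-ij\cdot\xi}$, where $\xi$ runs over $\Gamma_N=\frac{2\pi}N(\mathbb Z/N\mathbb Z)^2$.

Under this transform the orthogonal projection onto $\cE_h$ becomes the projection $E(\xi)$ onto $X(\xi)^2\times\mathbb C\nabla q_\xi$ for (TH), or onto $\mathbb C\nabla q_\xi$ for (DS). The space $X(\xi)$ and the function $\nabla q_\xi$ depend smoothly on $\xi$. So \eqref{qxi} gives
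\begin{equation}\label{Elip}
\|E(\xi+\tau)-E(\xi)\|\le C\min\{1,|\tau|/|\xi|\}.
\end{equation}
The operator $\cR_0$ becomes $\cR_0(\xi)=L(\xi)^{-1}E(\xi)$, where $L=EM_0E+I-E$. The inverse $L(\xi)^{-1}=\cR_0(\xi)+I-E(\xi)$ is uniformly bounded on $\Gamma_N$. Hence \eqref{Elip} holds with $\cR_0$ in place of $E$ for $\xi,\tau\in\Gamma_N$.

Let $z=\cR_0f$, so that $\tilde z(\xi)=\cR_0(\xi)f_0$. For $\tau\in\Gamma_N\setminus\{0\}$, Parseval's identity yields
\begin{equation}\label{pars}
\sum_j|e^{-ij\cdot\tau}-1|^2\|z_j\|^2\le\frac{C\|f_0\|^2}{N^2}\sum_{\xi\in\Gamma_N}\min\{1,|\tau|/|\xi|\}^2\le C|\tau|^{3/2}\|f_0\|^2 .
\end{equation}
Here we used $N^{-2}\sum_{\xi\ne0}|\xi|^{-3/2}\le C$, and $N^{-2}\le C|\tau|^{3/2}$ for the term $\xi=0$.

Now take $\tau=2\pi l/N$ times the $a$-th coordinate vector, multiply \eqref{pars} by $N/l^2$, and sum over $1\le l\le N/2$. The right sides add up to at most $C\|f_0\|^2$. On the left, if $j_a\ne0$, each $l\le N/(2|j_a|)$ contributes at least $16j_a^2\|z_j\|^2/N$, and there are at least $N/(4|j_a|)$ such $l$. Thus $\sum_j|j_a|\,\|z_j\|^2\le C\|f_0\|^2$ for $a=1,2$. Together with the boundedness of $\cR_0$, this is \eqref{decay}.
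\end{proof}

\underline{Proof of \eqref{bound}}. For (TH), expand the components of $\bw\circ\Psi_h$ in the quadratic nodal basis. For (DS), we have $\bw\circ\Psi=(K^T\nabla\psi)^\perp$ with $\psi\in\widehat S_h$, and we expand $\partial_1\psi$ and $\partial_2\psi$ in the B-splines of bidegrees $(\ell-1,\ell)$ and $(\ell,\ell-1)$. In both cases the $L^1$ stability of the basis gives
\[
\bw=\sum_ic_i\bw_i,\qquad\bw_i\circ\Psi_h=\phi_i\ba_i,\qquad\sum_i|c_i|\le Ch^{-2}\|\bw\|_{L^1}.
\]
The vector functions $\ba_i$ are uniformly bounded in $C^1$. The scalar basis function $\phi_i$ satisfies $|\phi_i|+h|\nabla\phi_i|\le C$. It is supported within distance $Ch$ of a point $x^i\in\frac h2\mathbb Z^2$ and is \emph{even} about that point. It suffices to show that $|\zeta_h(\bw_i)|\le C$.

Take $x_0=x^i$. On the support of $\phi_i$ we have $K-K_0=O(h)$, $B-B_0=O(h)$ and
\[
(\nabla\bw_i)\circ\Psi_h=\ba_i(x_0)\otimes K_0^T\nabla\phi_i+O(1).
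\]
Hence $B^T(\bS(\bw_i)\circ\Psi_h)B=A+A'$, where both terms are supported in $\operatorname{supp}\phi_i$, $|A'|\le C$, and the entries of $A$ are linear combinations of $\partial_1\phi_i$ and $\partial_2\phi_i$ with bounded constant coefficients. In particular $|A|\le C/h$, and $A$ is odd about $x_0$.

The reflection $x\mapsto2x_0-x$ maps the reference mesh onto itself. So the operator $(\iota z)(x)=z(2x_0-x)$ preserves $\cE_h$ and commutes with $\cR_0$. Since $\iota A\iota=-A$, we conclude that $\tr(\cR_0A)=0$. By \eqref{trace} and Lemma~\ref{L1},
\[
|\zeta_h(\bw_i)|\le|\tr((\cR-\cR_0)A)|+|\tr(\cR A')|\le C .
\]
\hfill\fbox{}

\medskip
\underline{Proof of \eqref{limit}}. Split the matrix function in \eqref{trace} into its restrictions to the $N^2$ squares. Consider the square with center $x_0$, and put $D_0=\bD(\bU)(\Psi(x_0))$. This matrix is symmetric and has zero trace. By Lemma~\ref{L1} and the translation invariance of $\cR_0$, the square contributes
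\[
-N^{-2}\tr(\Pi_0D_0)+O(h),\qquad\Pi_0:=B_0\cR_0B_0^T,
\]
to $\zeta_h(\bU)$. We compute this trace in the rescaled coordinates, extending $\chi_\xi$ by $\chi_\xi(x+j)=e^{ij\cdot\xi}\chi_\xi(x)$.

For (DS), $\Pi_0$ is the orthogonal projection onto the span of the mutually orthogonal fields $(K_0^T\chi_\xi)^\perp$, $\xi\in\Gamma_N\setminus\{0\}$. Also $D_0a^\perp\cdot\bar a^\perp=-D_0a\cdot\bar a$ for all $a\in\mathbb C^2$.

For (TH), $\Pi_0$ is the projection onto $\widehat X_h^2$ minus the projection onto the span of the mutually orthogonal fields $K_0^T\chi_\xi$, $\xi\in\Gamma_N\setminus\{0\}$. These fields are nonzero by \eqref{infsup}. The first projection acts componentwise, so it contributes $\dim\widehat X_h\cdot\tr D_0=0$ to the trace.

In both cases, therefore,
\[
-N^{-2}\tr(\Pi_0D_0)=N^{-2}\sum_{\xi\in\Gamma_N\setminus\{0\}}\frac{K_0^TG(\xi)K_0:D_0}{\tr(K_0^TG(\xi)K_0)} .
\]
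The summand is bounded and is continuous in $\xi$ outside a closed null set. It is also equicontinuous in $x_0$. So these Riemann sums converge to $\gamma(K_0):D_0$ uniformly in $x_0$. Multiplying by $h^2$ and adding over the squares, we find
\[
\lim_{h\to0}h^2\zeta_h(\bU)=\int_\Omega\gamma\big(\nabla\Psi(x)^{-1}\big):\nabla\bU(\Psi(x))\,dx=\sigma_\Theta(\bU).
\]
\hfill\fbox{}

\subsection{The production does not vanish on generic meshes}

The next proposition contains part (i) of Theorem~\ref{T1}.

\begin{proposition}\label{P5}
Let $\bU$ be smooth, solenoidal and not constant. Then $\Theta\mapsto\sigma_\Theta(\bU)$ takes both signs on $\cD$, and it is nonzero on an open dense subset.
\end{proposition}
\begin{proof}
Choose a primitive vector $k\in\mathbb Z^2$ such that $\bU$ has a nonzero Fourier mode with wave vector in $k\mathbb Z\setminus\{0\}$. The sum of all such modes is a shear flow $\bW=f(k\cdot y)k^\perp$, with $f$ not constant. The maps $\Theta_s=\mathrm{id}+s\bW$, $s\in\mathbb R$, belong to $\cD$. Their Jacobians $K_s=I+sf'\,k^\perp\otimes k$ satisfy $\det K_s=1$ and $\partial_sK_s=K_s\nabla\bW$. Put
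\[
\Phi(s)=\frac1{4\pi^2}\int_\Omega\int\log\frac{\tr(K_s^TG(\xi)K_s)}{\tr G(\xi)}\,d\xi\,dy .
\]
Differentiation gives $\Phi'(s)=2\sigma_{\Theta_s}(\bW)$. Since $\gamma(K_s)$ depends only on $k\cdot y$, the other modes of $\bU$ do not contribute to \eqref{sigma}. Thus $\Phi'(s)=2\sigma_{\Theta_s}(\bU)$.

The singular values of $K_s$ lie between $c/(1+|s|)$ and $C(1+|s|)$. So the integrand of $\Phi$, divided by $\log|s|$, is uniformly bounded for $|s|\ge2$. Furthermore,
\[
\tr(K_s^TGK_s)=\tr G+2sf'\,k^\perp\cdot Gk+s^2f'^2|k|^2\,k^\perp\cdot Gk^\perp .
\]
By \eqref{ae} and dominated convergence,
\[
\lim_{|s|\to\infty}\frac{\Phi(s)}{\log|s|}=2\,\big|\{y:f'(k\cdot y)\ne0\}\big|>0 .
\]
Hence $\Phi(s)\to+\infty$ as $s\to\pm\infty$, and $\Phi'$ takes both signs.

The function $\Theta\mapsto\sigma_\Theta(\bU)$ is continuous, and it is real analytic along line segments in $\cD$. Every point of $\cD$ has a convex neighborhood in $\cD$. If such a neighborhood meets the interior of the zero set, the function vanishes on the whole neighborhood by analyticity. So this interior is both open and closed. It is not all of the connected set $\cD$, and therefore it is empty.
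\end{proof}

\begin{remark}\rm
The proof gives explicit examples. For $\bU=(\sin y_2,0)$, take the mesh with vertices $(x_1-s\sin x_2,\,x_2)$, where $x$ runs over the uniform grid. Then $\sigma_{\Theta_s}(\bU)\ne0$ for all $s$ outside a discrete set, and in particular for all sufficiently small $s\ne0$.
\end{remark}

\subsection{Loss of accuracy and absence of an enstrophy law}

\begin{proof}[Proof of Theorem~\ref{T1}\,{\rm(ii)}]
Write $\sigma=\sigma_\Theta(\bU)$. By \eqref{zeta} and \eqref{approx}, $|\zeta_h(I_h\bU-\bU)|\le Cnh$. So \eqref{limit} shows that $h^2\zeta_h(I_h\bU)\to\sigma$. For small $h$ and $\nu t\le1$, we apply \eqref{bound} to $\bu_h(t)-e^{-\nu t}I_h\bU\in\bV_h$ and obtain
\[
h^2\zeta_h(\bu_h(t))\ge\frac\sigma3-Ch^2-C\|\bu_h(t)-\bu(t)\| .
\]
Next use Proposition~\ref{P3} with $r=\|\bU\|+1$, recalling that $n\le Ch^{-2}$ and $\Lambda_h\le Ch^{-4}$. With probability at least $1-e^{-n}$, for all integers $1\le T\le1/\nu$,
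\[
C\int_0^T\|\bu_h-\bu\|\,dt\ge\Big(\frac\sigma3-Ch^2-C\frac{\nu}{h^2}\Big)T-C\log\frac1\eps .
\]
Choose $h_0$ and $c$ so that the factor in parentheses is at least $\sigma/4$. The right side is then at least $\sigma T/8$ as soon as $T\ge8C\sigma^{-1}\log(1/\eps)$. For noninteger $T$ we apply this to $\lfloor T\rfloor\ge T/2$ and adjust the constants.
\end{proof}

\begin{remark}\rm
For $\nu=0$ the proof applies without change to every nonzero smooth steady Euler flow of zero mean, such as a compactly supported vortex. The restriction to $\cH$ serves to provide an exact viscous solution and to exclude a physical instability.
\end{remark}

We now turn to enstrophy. On the torus, any local balance made of fluxes and nonnegative dissipation adds up to a nonincreasing global quantity. We show that no such quantity can approximate enstrophy and control the small scales.

\begin{corollary}\label{C1}
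Let $\nu=0$, and let $\bU$ and $\Theta$ be as in Theorem~{\rm\ref{T1}(ii)}. There is no family of functionals $Z_h:\bV_h\to\mathbb R$ that are nonincreasing along the solutions of \eqref{EMAC} and satisfy, for some $\alpha\in(0,1]$ and $m\ge2$,
\begin{align}
Z_h(\bv)&\ge\sum_k\min\{|k|^2,2\}\,|\hat\bv(k)|^2-Ch^\alpha&&\text{if }\|\bv\|\le\|\bU\|+1,\label{Z1}\\
Z_h(\bv)&\le\|\nabla\bU\|^2+Ch^\alpha&&\text{if }\|\bv-I_h\bU\|\le h^m.\label{Z2}
\end{align}
\end{corollary}
\begin{proof}
Suppose such a family exists, and let $\|\bu_h(0)-I_h\bU\|\le h^m$. At all times $\|\bu_h\|^2=\|\bU\|^2+O(h^2)$, and the mean of $\bu_h$ is $O(h^2)$. Since $\|\nabla\bU\|=\|\bU\|$, inequalities \eqref{Z1} and \eqref{Z2} give $\sum_{|k|>1}|\hat\bu_h(k)|^2\le Ch^\alpha$. The gradient part of the modes with $|k|=1$ is $O(h)$ by \eqref{weakdiv}. Thus $\|\bu_h-P_\cH\bu_h\|\le Ch^{\alpha/2}$ at all times.

For $\bW\in\cH$ of unit norm, test \eqref{EMAC} with $I_h\bW$. By \eqref{flux} and \eqref{approx}, and because $P_\cH\bu_h$ is a steady Euler flow,
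\[
\frac{d}{dt}(\bu_h,I_h\bW)=\int_\Omega\bu_h\otimes\bu_h:\nabla\bW\,dy+O(h)=O(h^{\alpha/2}).
\]
Hence $\|\bu_h(t)-\bU\|\le C(1+t)h^{\alpha/2}$ for all the initial data considered. This contradicts \eqref{main} with $\eps=h^m$.
\end{proof}

\begin{remark}\rm
The functionals in Corollary~\ref{C1} may be nonlocal, nonquadratic and mesh dependent. Conditions \eqref{Z1} and \eqref{Z2} hold, for example, for $\|\nabla\bv\|^2$. There is no conflict with the enstrophy balance in \cite{CHOR17}, which concerns a vorticity computed from a separate equation and not a function of $\bu_h(t)$.
\end{remark}

\section{Unstructured meshes}\label{S5}

The lattice structure was needed to measure the error in $L^2$. The instability itself does not depend on it. Consider any quasi-uniform, shape-regular family of triangulations of $\Omega$. Let $\widehat S_h$ be any space of $C^1$ piecewise polynomials of fixed degree that contains the constants, with $n=\dim\widehat S_h-1\ge c_0h^{-2}$. The stream functions of Scott--Vogelius velocities of degree at least four are an example. Put
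\[
\bU=(\sin y_2,0),\qquad\Theta_s=\mathrm{id}+s\bU,\qquad\bV_h^s=\nabla^\perp\big(\widehat S_h\circ\Theta_s\big).
\]

\begin{theorem}\label{T2}
There are $s_0,c,C,h_0>0$ such that for every $h\le h_0$ some $s\in(0,s_0)$ has the following property. Let $0\le\nu\le ch^2$. Let $\bu_h(0)$ be uniformly distributed in a ball of $\bV_h^s$ of radius $\eps\le\frac12$ contained in $\{\|\bv\|\le\|\bU\|+1\}$. Then, with probability at least $1-e^{-n}$, the solution of \eqref{EMAC} in $\bV_h^s$ satisfies
\[
\frac1T\int_0^T\|\nabla(\bu_h(t)-e^{-\nu t}\bU)\|_{L^1}\,dt\ge c\qquad\text{whenever}\quad C\log\frac1\eps\le T\le\frac1\nu .
\]
\end{theorem}
\begin{proof}
Let $K_s=I+s\nabla\bU$ and let $\zeta_h^s$ be the volume production of $\bV_h^s$. In a fixed basis of $\widehat S_h/\mathbb R$, let $\cG(s)$ be the matrix of the quadratic form
\[
\|\nabla(\psi\circ\Theta_s)\|^2=\|K_s^T\nabla\psi\|^2=\|\partial_1\psi\|^2+\|\partial_2\psi+s\cos x_2\,\partial_1\psi\|^2 .
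\]
This is the mass matrix of $\bV_h^s$. We have $\partial_sK_s=K_s\nabla\bU$ and $\bD(\bU)a\cdot a=-\bD(\bU)a^\perp\cdot a^\perp$. Together with \eqref{zeta}, this gives the exact identity
\begin{equation}\label{logdet}
\frac{d}{ds}\log\det\cG(s)=2\zeta_h^s(\bU).
\end{equation}

To bound the determinant from below, fix a small $\mu>0$. Let $S'$ consist of those $\psi\in\widehat S_h$ that vanish on $\lceil\mu/h\rceil$ equally spaced circles $x_1=\text{const}$ and on all triangles that meet $\{|\cos x_2|\le\mu\}$. These are at most $C(\mu+h)h^{-2}$ linear conditions. So $\dim S'\ge3n/4$ if $\mu$ and $h$ are small. For $\psi\in S'$, the inverse inequality and the Poincar\'e inequality in $x_1$ give
\[
\|\nabla\psi\|\le Ch^{-1}\|\psi\|\le C\mu^{-1}\|\partial_1\psi\|\le\eta^{-1}\|\cos x_2\,\partial_1\psi\|,\qquad\eta:=c\mu^2 .
\]
Thus $\|K_s^T\nabla\psi\|\ge(s\eta-1)\|\nabla\psi\|$ on $S'$. On all of $\widehat S_h$ we have $\|K_s^T\nabla\psi\|\ge(1+s)^{-1}\|\nabla\psi\|$. For $s\eta\ge2$, the min-max principle yields
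\[
\log\frac{\det\cG(s)}{\det\cG(0)}\ge\frac{3n}2\log(s\eta-1)-\frac n2\log(1+s).
\]
The right side is at least $2n$ for a sufficiently large $s=s_0$, independent of $h$. By \eqref{logdet} and the mean value theorem, $\zeta_h^s(\bU)\ge n/s_0$ for some $s\in(0,s_0)$.

Inverse inequalities on $\bV_h^s$ hold uniformly for $0\le s\le s_0$. They give $\Lambda_h\le Ch^{-4}$ and the pointwise bound $\sum_i|\be_i|^2\le Ch^{-2}$. By \eqref{zeta}, for $\nu t\le1$,
\[
\zeta_h^s(\bu_h(t))\ge\frac{n}{es_0}-Ch^{-2}\|\nabla(\bu_h(t)-e^{-\nu t}\bU)\|_{L^1}.
\]
We conclude by Proposition~\ref{P3}, exactly as in the proof of Theorem~\ref{T1}(ii).
\end{proof}

\section{Future directions}

On generic smoothly deformed grids with $\nu\le ch^2$, the methods studied here follow a stable flow only as long as Gronwall's lemma guarantees, up to a constant factor. Local conservation of momentum, exact incompressibility and high polynomial degree do not change this. The proof of Corollary~\ref{C1} shows what would help: a coercive enstrophy law extends the time of accuracy for these flows to a negative power of $h$. This lends support to methods designed for enstrophy stability, such as those of \cite{ASF26}.

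Several questions remain. On uniform grids $\sigma_\Theta=0$, and an instability there would need a different proof. We do not know whether $\nu\sim h^2$ is the true threshold for long-time accuracy, or whether the usual stabilizations remove the barrier. Proposition~\ref{P3} holds in any dimension and with no-slip walls, but our proof of \eqref{bound} does not cover walls or Taylor--Hood elements of higher degree. Finally, $\zeta_h$ depends only on the mesh and the element and can be computed before a simulation starts. It would be interesting to test it as a measure of mesh quality.

\begin{thebibliography}{99}

\bibitem{ASF26} B.~D. Andrews, M.~Shams, and P.~E. Farrell, \emph{Strongly enstrophy-stable integrators for the incompressible Navier--Stokes equations}, arXiv:2609.15520 (2026).

\bibitem{A66} A.~Arakawa, \emph{Computational design for long-term numerical integration of the equations of fluid motion: Two-dimensional incompressible flow. Part I}, J. Comput. Phys., 1 (1966), pp.~119--143.

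\bibitem{BP79} M.~Bercovier and O.~Pironneau, \emph{Error estimates for finite element method solution of the Stokes problem in the primitive variables}, Numer. Math., 33 (1979), pp.~211--224.

\bibitem{CHOR17} S.~Charnyi, T.~Heister, M.~A. Olshanskii, and L.~G. Rebholz, \emph{On conservation laws of Navier--Stokes Galerkin discretizations}, J. Comput. Phys., 337 (2017), pp.~289--308.

\bibitem{DF07} S.~Dubinkina and J.~Frank, \emph{Statistical mechanics of Arakawa's discretizations}, J. Comput. Phys., 227 (2007), pp.~1286--1305.

\bibitem{EH13} J.~A. Evans and T.~J.~R. Hughes, \emph{Isogeometric divergence-conforming B-splines for the unsteady Navier--Stokes equations}, J. Comput. Phys., 241 (2013), pp.~141--167.

\bibitem{GJN21} B.~Garc\'ia-Archilla, V.~John, and J.~Novo, \emph{On the convergence order of the finite element error in the kinetic energy for high Reynolds number incompressible flows}, Comput. Methods Appl. Mech. Engrg., 385 (2021), 114032.

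\bibitem{GSH22} G.~J. Gassner, M.~Sv\"ard, and F.~J. Hindenlang, \emph{Stability issues of entropy-stable and/or split-form high-order schemes}, J. Sci. Comput., 90 (2022), 79.

\bibitem{HR86} J.~G. Heywood and R.~Rannacher, \emph{Finite element approximation of the nonstationary Navier--Stokes problem, Part II: Stability of solutions and error estimates uniform in time}, SIAM J. Numer. Anal., 23 (1986), pp.~750--777.

\bibitem{JRB95} C.~Johnson, R.~Rannacher, and M.~Boman, \emph{Numerics and hydrodynamic stability: Toward error control in computational fluid dynamics}, SIAM J. Numer. Anal., 32 (1995), pp.~1058--1079.

\bibitem{K88} V.~V. Kozlov, \emph{Invariant measures of the Euler--Poincar\'e equations on Lie algebras}, Funct. Anal. Appl., 22 (1988), pp.~58--59.

\bibitem{L52} T.~D. Lee, \emph{On some statistical properties of hydrodynamical and magneto-hydrodynamical fields}, Quart. Appl. Math., 10 (1952), pp.~69--74.

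\bibitem{M86} C.~Marchioro, \emph{An example of absence of turbulence for any Reynolds number}, Comm. Math. Phys., 105 (1986), pp.~99--106.

\bibitem{NC18} A.~Natale and C.~J. Cotter, \emph{A variational $H(\mathrm{div})$ finite element discretisation approach for perfect incompressible fluids}, IMA J. Numer. Anal., 38 (2018), pp.~1388--1419.

\bibitem{OR20} M.~A. Olshanskii and L.~G. Rebholz, \emph{Longer time accuracy for incompressible Navier--Stokes simulations with the EMAC formulation}, Comput. Methods Appl. Mech. Engrg., 372 (2020), 113369.

\bibitem{OR23} M.~A. Olshanskii and L.~G. Rebholz, \emph{Local conservation laws of continuous Galerkin method for the incompressible Navier--Stokes equations in EMAC form}, arXiv:2309.05585 (2023).

\bibitem{SLLL18} P.~W. Schroeder, C.~Lehrenfeld, A.~Linke, and G.~Lube, \emph{Towards computable flows and robust estimates for inf-sup stable FEM applied to the time-dependent incompressible Navier--Stokes equations}, SeMA J., 75 (2018), pp.~629--653.

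\end{thebibliography}

\end{document}
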